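\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\begin{document}

\title{On the sign of the product of two derivatives of Hardy's function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11M06, 11M26.}
\keywords{Riemann zeta-function, Hardy's $Z$-function, mollifiers.}

\begin{abstract}
Bui and Hall proved that $(-1)^dZ^{(k)}(t)Z^{(k+2d)}(t)>0$ for a positive proportion of $t$, and that $Z(t)Z''(t)<0$ for a proportion at least $3/25$. Their argument depends on the twisted fourth moment of the Riemann zeta-function. We give a short, self-contained proof of both results which needs only first and second moments. It also replaces $3/25$ by $31/135$.
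\end{abstract}

\maketitle

\section{Introduction}

This note concerns the sign of $Z^{(k)}(t)Z^{(\ell)}(t)$ when $k+\ell$ is even. Here
\[
Z(t)=e^{i\theta(t)}\zeta(\tfrac12+it),\qquad \theta(t)=\frac{1}{2i}\Big(\log\Gamma\big(\tfrac14+\tfrac{it}{2}\big)-\log\Gamma\big(\tfrac14-\tfrac{it}{2}\big)\Big)-\frac t2\log\pi,
\]
is Hardy's function. Gonek and Ivi\'c [\textbf{\ref{GI}}] showed that $Z(t)$ itself takes each sign for a positive proportion of $t$. For products, Bui and Hall [\textbf{\ref{BH}}; Theorems 1 and 2] obtained the following two theorems, the first with $3/25$ in place of $31/135=0.229\ldots$.

\begin{theorem}\label{thm1}
As $T\to\infty$,
\[
\meas\big\{t\in[T,2T]:Z(t)Z''(t)<0\big\}\geq\Big(\frac{31}{135}+o(1)\Big)T.
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $k,d\geq0$ be integers and let $\ell=k+2d$. For large $T$,
\[
\meas\big\{t\in[T,2T]:(-1)^dZ^{(k)}(t)Z^{(\ell)}(t)>0\big\}\gg_{k,\ell}T.
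\]
\end{theorem}

The proof in [\textbf{\ref{BH}}] compares a mollified second moment with a mollified fourth moment. The latter is derived from the twisted fourth moment of Bettin, Bui, Li and Radziwi\l\l\ [\textbf{\ref{BBLR}}], and its main term is an eightfold derivative of an eightfold integral. We show that no fourth moment is needed. Of $\zeta(s)$ we use only the Dirichlet series and Euler product, the pole, the functional equation and the standard polynomial bounds in vertical strips. The separate results of [\textbf{\ref{BH}}] on products of four derivatives are not considered here.

To describe the method, fix a smooth $w\geq0$ with compact support in $(0,\infty)$ and $\int w=1$, and put
\[
\av{f}=\frac1T\int_0^\infty f(t)w\Big(\frac tT\Big)dt,\qquad L=\frac{\log T}{2},\qquad D=\frac1L\frac{d}{dt},\qquad Z_j=D^jZ.
\]
For a fixed smooth real function $P$ with compact support in $(-1,1)$, let
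\[
M_P(s)=\sum_{h\geq1}\frac{\lambda_h}{h^s},\qquad \lambda_h=\mu(h)P\Big(\frac{\log h}{L}\Big).
\]
The sum is supported on $h\leq y=T^\vartheta$ for some fixed $\vartheta<1/2$. We write
\[
M=M_P(\tfrac12+it),\qquad A_j=i^{-j}e^{-i\theta}Z_jM,\qquad U=\int_0^1P'(x)^2dx,\qquad V=\int_0^1P(x)^2dx.
\]
All the arithmetic information we need is in the next statement.

\begin{proposition}\label{moments}
Fix $j,k\geq0$. As $T\to\infty$ we have
\begin{equation}\label{first}
\av{A_j}\to P(0),\qquad \av{A_jA_k}\to P(0)^2,
\end{equation}
and, if $j+k$ is even,
\begin{equation}\label{second}
\av{A_j\overline{A_k}}\to P(0)^2+\frac{2U}{j+k+1}+\frac{2jkV}{j+k-1}.
\end{equation}
\end{proposition}

If $\re A_0$ and $\re A_2$ are both positive, then $ZZ''<0$. The proposition gives the means and covariances of these two real functions, and Theorem \ref{thm1} follows on averaging a single quadratic polynomial in them.

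For Theorem \ref{thm2} we use the fact that $(-1)^dZ_kZ_\ell$ differs from $Z_{k+d}^2$ by a second derivative. Because of this, the mean of $(-1)^dZ_kZ_\ell|M|^2$ stays positive when its large values are damped by a small negative power. After damping, H\"older's inequality requires only second moments.

\begin{remark}
Formula \eqref{second} is not new. For polynomial $P$ it is a case of the mean value theorems of Levinson [\textbf{\ref{L}}] and Conrey [\textbf{\ref{C}}], and [\textbf{\ref{BH}}] obtains it by quoting the latter. We include a proof for completeness. It follows Young [\textbf{\ref{Y}}], except that the maximum principle replaces the approximate functional equation, and the sum over the mollifier is evaluated by the Fourier method of [\textbf{\ref{GT}}; Appendix D] and [\textbf{\ref{P}}].
\end{remark}

\begin{remark}
Passing to $\re A_j$ amounts to using a two-piece mollifier of the kind found in Soundararajan [\textbf{\ref{S}}] and Michel and VanderKam [\textbf{\ref{MV}}]. Mollified first and second moments were applied to the sign of $Z(t)$ in [\textbf{\ref{GI}}]. Quadratic minorants are the classical route to inequalities of Chebyshev type, and integrating an identity against a power of the unknown is a familiar device in elliptic equations.
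\end{remark}

Section \ref{sectionlemmas} contains three lemmas. We prove \eqref{first} in Section \ref{sectionfirst} and \eqref{second} in Section \ref{sectionsecond}. The theorems are deduced in Section \ref{sectiondeduction}, which uses only Proposition \ref{moments} and may be read first.

\section{Various lemmas}\label{sectionlemmas}

The functions $\theta(\tau)$ and $Z(\tau)$ are holomorphic for $\re\tau>0$, and the functional equation reads $Z(\tau)=e^{-i\theta(\tau)}\zeta(\frac12-i\tau)$. So, with $g_\alpha(t)=e^{i\theta(t-i\alpha)-i\theta(t)}$,
\begin{equation}\label{shift}
e^{-i\theta(t)}Z(t-i\alpha)=g_\alpha(t)\zeta(\tfrac12+\alpha+it),\qquad e^{i\theta(t)}Z(t+i\beta)=\frac{\zeta(\frac12+\beta-it)}{g_{-\beta}(t)}.
\end{equation}

\begin{lemma}\label{oscillation}
Suppose that $\alpha,\beta$ have real parts $O(1)$ and imaginary parts $O(L)$. For $t\asymp T$ we have
\begin{equation}\label{stirling}
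g_\alpha(t)=\Big(\frac{t}{2\pi}\Big)^{\alpha/2}\Big(1+O\Big(\frac{L^2}{T}\Big)\Big).
\end{equation}
If $g$ is one of $g_\alpha$, $g_\alpha g_\beta$ and $g_\alpha/g_{-\beta}$, then for every integer $r\geq0$ and positive $x\neq1$,
\begin{equation}\label{parts}
\av{g(t)x^{-it}}\ll_r|g(T)|\Big(\frac{L}{T|\log x|}\Big)^r.
\end{equation}
\end{lemma}

\begin{proof}
By Stirling's formula, $\theta'(\tau)=\frac12\log(\tau/2\pi)+O(1/|\tau|)$ for $|\arg\tau|\leq\pi/4$ and $|\tau|\geq1$. This gives \eqref{stirling}, not only at $t$ but throughout the complex disc of radius $T/L$ about $t$. On that disc $\arg\tau\ll1/L$, so $|g(\tau)|\asymp|g(T)|$. Cauchy's estimate gives $g^{(r)}(t)\ll_r|g(T)|(L/T)^r$, and \eqref{parts} follows on integrating by parts $r$ times.
\end{proof}

\begin{lemma}\label{maximum}
Fix $c>0$. Suppose that $F$ is holomorphic and bounded by $T^{O(1)}$ on the rectangle $|\re z|\leq c$, $|\im z|\leq L$, and that $F\ll1/T$ on its vertical sides. Then $F(0)\ll1/T$.
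\end{lemma}

\begin{proof}
Apply the maximum modulus principle to $e^{z^2}F(z)$, noting that $e^{z^2}\ll e^{-L^2}$ on the horizontal sides.
\end{proof}

\begin{lemma}\label{sieve}
Let
\[
G(\alpha,\beta)=\sum_{h_1,h_2}\frac{\lambda_{h_1}\lambda_{h_2}h_1^\alpha h_2^\beta}{[h_1,h_2]^{1+\alpha+\beta}}.
\]
Uniformly for $\alpha=a/L$ and $\beta=b/L$ with $|a|,|b|\leq2$, we have
\[
L\,G(\alpha,\beta)=U+abV+\tfrac12(a+b)P(0)^2+o(1).
\]
\end{lemma}

\begin{proof}
Fourier inversion applied to $e^{3x}P(x)$ gives $P(x)=\int_{\mathbb R}f(\xi)e^{-(3+i\xi)x}d\xi$, with $f$ of rapid decay. Writing $u=(3+i\xi)/L$ and $v=(3+i\eta)/L$, we get
\[
G(\alpha,\beta)=\iint f(\xi)f(\eta)\prod_p\Big(1-\frac{1}{p^{1+u+\beta}}-\frac{1}{p^{1+v+\alpha}}+\frac{1}{p^{1+u+v}}\Big)d\xi d\eta.
\]
The product converges absolutely and is $\ll\zeta(1+1/L)^3\ll L^3$. So the range $\max(|\xi|,|\eta|)>\sqrt L$ contributes $o(1/L)$. In the remaining range $u,v,\alpha,\beta$ are $o(1)$, and the product is
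\[
H\cdot\frac{\zeta(1+u+v)}{\zeta(1+u+\beta)\zeta(1+v+\alpha)}=\big(1+o(1)\big)\frac{(u+\beta)(v+\alpha)}{u+v},
\]
since $H$ is an Euler product which converges uniformly near $u=v=\alpha=\beta=0$ and whose factors all equal $1$ at that point. Using the decay of $f$ again,
\[
L\,G(\alpha,\beta)=\iint f(\xi)f(\eta)\frac{(3+i\xi+b)(3+i\eta+a)}{6+i\xi+i\eta}d\xi d\eta+o(1).
\]
On inserting $(6+i\xi+i\eta)^{-1}=\int_0^\infty e^{-(6+i\xi+i\eta)x}dx$, the double integral becomes $\int_0^\infty(bP-P')(aP-P')dx$, which is the stated main term.
\end{proof}

\section{Evaluate $\langle A_j\rangle$ and $\langle A_jA_k\rangle$}\label{sectionfirst}

Let $\alpha=a/L$ and $\beta=b/L$ with $|a|=|b|=1$, and put
\[
\Phi(s)=\zeta(s+\alpha)\zeta(s+\beta)M_P(s)^2-P(0)^2,\qquad F(z)=T^{5z}\av{g_\alpha g_\beta\,\Phi(\tfrac12+z+it)}.
\]
On $\re z=-1$ the two zeta factors and $M_P$ are each $O(T)$, so $F\ll1/T$. On $\re z=1$ the Dirichlet series of $\Phi$ has no constant term, and the absolute values of its terms have sum $O(1)$. Hence \eqref{parts} with $r=7$ gives $F\ll1/T$ there too. By Lemma \ref{maximum} we have $F(0)\ll1/T$. In view of \eqref{shift} and \eqref{stirling}, this gives
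\[
\av{e^{-2i\theta(t)}Z(t-ia/L)Z(t-ib/L)M^2}=P(0)^2e^{a+b}+o(1)
\]
uniformly in $a$ and $b$. Taking $\partial_a^j\partial_b^k$ at $a=b=0$ by Cauchy's integral formula, we obtain $\langle A_jA_k\rangle\to P(0)^2$. The same argument with $\Phi(s)=\zeta(s+\alpha)M_P(s)-P(0)$, and $g_\alpha$ in place of $g_\alpha g_\beta$, gives $\langle A_j\rangle\to P(0)$. This proves \eqref{first}.

\section{Shifted mollified second moment of Hardy's function}\label{sectionsecond}

Let
\[
I(\alpha,\beta)=\av{Z(t-i\alpha)Z(t+i\beta)|M|^2},\qquad J(\alpha,\beta)=\av{g_\alpha/g_{-\beta}}\,\zeta(1+\alpha+\beta)G(\alpha,\beta),
\]
and
\[
E(\alpha,\beta)=I(\alpha,\beta)-J(\alpha,\beta)-J(-\beta,-\alpha).
\]
From the definitions, $E(\alpha,\beta)=E(-\beta,-\alpha)$. We bound $E$ far to the right and then use this symmetry.

Let $c\geq2$ be a fixed integer, and suppose that $\alpha,\beta$ have real parts $c+O(1/L)$ and imaginary parts $O(L)$. By \eqref{shift},
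\[
I(\alpha,\beta)=\sum_{h_1,h_2\leq y}\ \sum_{n_1,n_2\geq1}\frac{\lambda_{h_1}\lambda_{h_2}}{\sqrt{h_1h_2}\,n_1^{1/2+\alpha}n_2^{1/2+\beta}}\Big\langle\frac{g_\alpha}{g_{-\beta}}\Big(\frac{h_1n_1}{h_2n_2}\Big)^{-it}\Big\rangle.
\]
The terms with $h_1n_1=h_2n_2$ sum to $J(\alpha,\beta)$, as the common value runs over the multiples of $[h_1,h_2]$. In the other terms $|\log(h_1n_1/h_2n_2)|\gg(h_1h_2n_1n_2)^{-1/2}$. By \eqref{parts} with $r=2c-2$, they contribute
\[
\ll T^c\Big(\frac LT\Big)^{2c-2}\sum_{h_1,h_2\leq y}(h_1h_2)^{c-3/2}\sum_{n_1,n_2\geq1}(n_1n_2)^{-3/2+O(1/L)}\ll T^2\Big(\frac{L^2y^2}{T}\Big)^c.
\]
Also, since $\zeta(1-\alpha-\beta)\ll L^{2c}$ and $[h_1,h_2]\leq h_1h_2$,
\[
J(-\beta,-\alpha)\ll T^{-c}L^{2c}\sum_{h_1,h_2\leq y}(h_1h_2)^{c-1}\ll\Big(\frac{L^2y^2}{T}\Big)^c.
\]
As $\vartheta<1/2$, we may fix $c$ so large that $E(\alpha,\beta)\ll T^{-2}$ in this range.

Now let $\alpha=a/L$ and $\beta=b/L$ with $|a|=1$ and $|b|=2$. The function
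\[
F(z)=(\alpha+\beta+2z)E(\alpha+z,\beta+z)
\]
is holomorphic and bounded by $T^{O(1)}$ on the rectangle of Lemma \ref{maximum}, because the first factor removes the poles of $J$. We have just shown that $F\ll1/T$ on the right side, and by symmetry the same holds on the left side. Hence $F(0)\ll1/T$, and so $E(\alpha,\beta)\ll L/T$.

By \eqref{stirling} and Lemma \ref{sieve},
\[
J(\alpha,\beta)=e^{a+b}\Big(\frac{U+abV}{a+b}+\frac{P(0)^2}{2}\Big)+o(1).
\]
Adding the corresponding formula for $J(-\beta,-\alpha)$, we find that
\[
I(a/L,b/L)=P(0)^2\cosh(a+b)+(U+abV)\int_{-1}^1e^{(a+b)x}dx+o(1)
\]
uniformly in $a$ and $b$. Taking $\partial_a^j\partial_b^k$ at $a=b=0$ by Cauchy's integral formula gives \eqref{second}. This completes the proof of Proposition \ref{moments}.

\section{Deduction of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sectiondeduction}

We now take $w$ supported in $[1,2]$, and $P(0)=1$. In each proof $S$ denotes the set in the theorem, so that
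\begin{equation}\label{measure}
\meas(S)\geq\frac{T\av{1_S}}{\max w}.
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

Let $X=\re A_0$ and $Y=\re A_2$. Then
\[
XY=-Z_0Z_2\big(\re(e^{-i\theta}M)\big)^2,
\]
so $XY\leq0$ on $[T,2T]\setminus S$. Consider
\[
Q=3XY-(X+Y-1)^2=3-\tfrac34(X-Y)^2-\tfrac14(X+Y-4)^2.
\]
The first expression shows that $Q\leq0$ on $[T,2T]\setminus S$, and the second that $Q\leq3$ everywhere. Thus $\langle1_S\rangle\geq\langle Q\rangle/3$.

Since $2\re A_j\re A_k=\re(A_jA_k+A_j\overline{A_k})$, Proposition \ref{moments} gives $\langle X\rangle,\langle Y\rangle\to1$ and
\[
\av{X^2}\to1+U,\qquad\av{XY}\to1+\frac U3,\qquad\av{Y^2}\to1+\frac U5+\frac{4V}{3}.
\]
Therefore
\[
\av{Q}=\av{XY-X^2-Y^2+2X+2Y-1}\to2-\frac{13U}{15}-\frac{4V}{3}.
\]
Choose $P$ so that $P$ and $P'$ approximate $1-x$ and $-1$ in $L^2[0,1]$, which is possible because $1-x$ vanishes at $x=1$. Then $U$ and $V$ are arbitrarily close to $1$ and $1/3$, and the limit is arbitrarily close to $2-\frac{13}{15}-\frac49=\frac{31}{45}$. As $\max w$ may be taken arbitrarily close to $1$, the theorem follows from \eqref{measure}.\qed

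\subsection{Proof of Theorem \ref{thm2}}

Put $m=k+d$. There is a real quadratic form $C$ in $Z_0,\ldots,Z_{\ell-2}$, with coefficients depending only on $k$ and $\ell$ (and $C=0$ if $d=0$), such that
\[
(-1)^dZ_kZ_\ell-Z_m^2=D^2C.
\]
Indeed, the linear map $x_1^{j_1}x_2^{j_2}\mapsto Z_{j_1}Z_{j_2}$ turns multiplication by $x_1+x_2$ into $D$. The left side is the image of $\frac12(-1)^d(x_1x_2)^k\big(x_1^d-(-x_2)^d\big)^2$, which is divisible by $(x_1+x_2)^2$. With $W=|M|^2$ and $B=W\,DC-C\,DW$, it follows that
\begin{equation}\label{identity}
(-1)^dZ_kZ_\ell W=|A_m|^2+C\,D^2W+DB.
\end{equation}

We first make the middle term small by shortening the mollifier. Fix a smooth real $P_0$ with compact support in $(-1,1)$ and $P_0(0)=1$, and take $P(x)=P_0(x/\delta)$, where $0<\delta\leq1$. We have $D^rM=(-i)^rM_{x^rP}(\frac12+it)$. So \eqref{second}, applied to the function $x^rP(x)$, shows that for $T\geq T_0(\delta)$,
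\begin{equation}\label{upper}
\av{|Z_jD^rM|^2}\ll\delta^{2r-1}\qquad(0\leq j\leq\ell+1,\ 0\leq r\leq2),
\end{equation}
with an implied constant independent of $\delta$. Since $D^2W=2|DM|^2+2\re(\overline M D^2M)$, the Cauchy--Schwarz inequality gives $\langle|C\,D^2W|\rangle\ll\delta$. We fix $\delta$ so small that, for large $T$,
\begin{equation}\label{middle}
\av{|C\,D^2W|}\leq\tfrac14.
\end{equation}

Next let
\[
N=1+\sum_{j=0}^{\ell}\big(|Z_jM|^2+|Z_jDM|^2\big).
\]
Clearly $|Z_kZ_\ell|W\leq N$. By the definition of $B$, and by \eqref{upper} and the Cauchy--Schwarz inequality, there is a constant $K\geq1$ such that, for large $T$,
\[
|B|\leq KN,\qquad\av{N}\leq K,\qquad\av{|DN|}\leq K.
\]
We multiply \eqref{identity} by $N^{-\varepsilon}$, where $0<\varepsilon<1$, and average. For the first term on the right, \eqref{first} and the inequalities of Cauchy--Schwarz and Jensen give
\[
1+o(1)=\big|\av{A_m}\big|^2\leq\av{N^{-\varepsilon}|A_m|^2}\av{N^\varepsilon}\leq K^\varepsilon\av{N^{-\varepsilon}|A_m|^2}.
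\]
The second term is covered by \eqref{middle}, as $N\geq1$. For the third, integration by parts gives
\[
\big|\av{N^{-\varepsilon}DB}\big|\leq\varepsilon\av{N^{-1-\varepsilon}|B|\,|DN|}+O\Big(\frac1{T^2}\int_T^{2T}N\,dt\Big)\leq\varepsilon K^2+o(1).
\]
The $O$-term comes from differentiating $w(t/T)$. It is $O(1/T)$, by \eqref{upper} for a weight which is positive on $[1,2]$. Altogether,
\[
\av{(-1)^dZ_kZ_\ell WN^{-\varepsilon}}\geq K^{-\varepsilon}-\tfrac14-\varepsilon K^2+o(1)\geq\tfrac12
\]
for a sufficiently small fixed $\varepsilon$ and all large $T$. On $[T,2T]$ the function averaged on the left is at most $1_SN^{1-\varepsilon}$. H\"older's inequality now yields
\[
\tfrac12\leq\av{1_SN^{1-\varepsilon}}\leq\av{1_S}^{\varepsilon}\av{N}^{1-\varepsilon}\leq K\av{1_S}^\varepsilon.
\]
Hence $\langle1_S\rangle\geq(2K)^{-1/\varepsilon}$, and the theorem follows from \eqref{measure}.\qed

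\section*{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\textbf{\theenumi}]}

\item\label{BBLR} S. Bettin, H. M. Bui, X. Li and M. Radziwi\l\l, \emph{A quadratic divisor problem and moments of the Riemann zeta-function}, J. Eur. Math. Soc. \textbf{22} (2020), 3953--3980.

\item\label{BH} H. M. Bui and R. R. Hall, \emph{On the derivatives of Hardy's function $Z(t)$}, Bull. Lond. Math. Soc. \textbf{55} (2023), 2304--2323; arXiv:2304.05178.

\item\label{C} J. B. Conrey, \emph{More than two fifths of the zeros of the Riemann zeta function are on the critical line}, J. Reine Angew. Math. \textbf{399} (1989), 1--26.

\item\label{GI} S. M. Gonek and A. Ivi\'c, \emph{On the distribution of positive and negative values of Hardy's $Z$-function}, J. Number Theory \textbf{174} (2017), 189--201; arXiv:1604.00517.

\item\label{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.

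\item\label{L} N. Levinson, \emph{More than one third of zeros of Riemann's zeta-function are on $\sigma=1/2$}, Adv. Math. \textbf{13} (1974), 383--436.

\item\label{MV} P. Michel and J. VanderKam, \emph{Non-vanishing of high derivatives of Dirichlet $L$-functions at the central point}, J. Number Theory \textbf{81} (2000), 130--148.

\item\label{P} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. \textbf{1} (2014), Art. 12.

\item\label{S} K. Soundararajan, \emph{Mean-values of the Riemann zeta-function}, Mathematika \textbf{42} (1995), 158--174.

\item\label{Y} M. P. Young, \emph{A short proof of Levinson's theorem}, Arch. Math. \textbf{95} (2010), 539--548; arXiv:1002.4403.

\end{enumerate}

\end{document}
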